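\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mechanism}{Mechanism}
\DeclareMathOperator{\E}{\mathbb{E}}
\numberwithin{equation}{section}

\title{A Short Proof of First-Best Trade with Autobidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A common type of autobidder maximizes the value it obtains subject to a
return-on-spend constraint. Cai, Liaw, Mehta, Tan and Zhao recently showed that
such agents escape the Myerson--Satterthwaite impossibility. If one side of a
matching market consists of value maximizers, then first-best liquid welfare is
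compatible with incentive compatibility, individual rationality and ex-ante weak
budget balance.

We give a simpler proof. Run VCG, double the charge of each value-maximizing
buyer, cancel that of each value-maximizing seller, and add fixed fees that make
their constraints bind. One inequality then gives truthfulness on both sides of
the market. The proof uses no threshold characterization and solves for no
scaling constants, so it needs no nondegeneracy assumption. It also verifies the
original mechanism whenever that mechanism is defined.
\end{abstract}

\section{Introduction}

An advertiser who uses an autobidder states a goal and leaves the individual bids
to an algorithm. In the standard model, the algorithm is a \emph{value
maximizer}: it buys as much value as it can while keeping its average return on
spend (RoS) above a target~\cite{ABM19}. A value-maximizing seller similarly
maximizes her cost-weighted sales under a revenue-over-cost (RoC) constraint.

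\paragraph{Towards a Simpler Route to First-Best Trade}
When traders maximize quasi-linear utility, efficient trade generally requires a
subsidy, even with one buyer and one seller~\cite{MS83}. Cai, Liaw, Mehta, Tan
and Zhao~\cite{CLMTZ26} proved that no subsidy is needed if one side of the
market consists of value maximizers.

Their mechanism multiplies each value maximizer's threshold payment by a constant
chosen to make her constraint bind. The analysis invokes Myerson's
lemma~\cite{Mye81} for auctions and for procurement, proves truthfulness
separately for buyers and for sellers, and bounds the sellers' thresholds.
Utility-maximizing buyers are left to a symmetric argument. The constants must
also exist, which is a nondegeneracy condition on the prior. For example, a lone
buyer facing a seller of cost zero has threshold zero, and no multiple of zero
equals her positive expected value. This suggests a question:
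\begin{equation}
\text{\emph{Can the theorem be proved without thresholds and without calibrating
multipliers?}}\tag{*}
\end{equation}

\subsection{Our Results}

We answer (*) with a self-contained proof of the main theorem of~\cite{CLMTZ26},
which is displayed in their introduction and detailed in their Theorems~5.6
and~5.7. We do not revisit their price-of-anarchy results.

\begin{theorem*}
Suppose that every buyer--seller pair that can trade contains a value maximizer,
as happens when one or both sides consist of value maximizers. Then some
incentive compatible, individually rational, ex-ante weakly budget balanced
mechanism attains first-best liquid welfare at every profile. If all agents are
value maximizers, its expected profit equals the expected first-best liquid gains
from trade.
\end{theorem*}

The multiplier in~\cite{CLMTZ26} does two jobs: it deters deviations, and it
makes the constraint bind. We give the second job to a fixed fee, after which the
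multiplier can be chosen without looking at the prior (Table~\ref{tab:pay}). A
seller who receives a flat fee equal to her expected cost cannot afford to sell
more. A buyer who gains $\Delta>0$ by lying costs the other agents at least
$\Delta$. If she pays twice her externality, her bill rises by at least
$2\Delta$, and she has no slack to cover the difference.

\begin{table}[ht]
\centering
\caption{Payments in the two mechanisms. The allocation rule is the same.}
\label{tab:pay}
\begin{tabular}{lll}
\toprule
Agent & Cai et al.~\cite{CLMTZ26} & This paper\\
\midrule
Utility maximizer & threshold & VCG charge\\
Value-maximizing buyer & calibrated multiple of threshold
  & $2\times$ VCG charge $+$ fixed fee\\
Value-maximizing seller & calibrated fraction of threshold & fixed fee\\
\bottomrule
\end{tabular}
\end{table}

The whole proof is Section~\ref{sec:mech}. It treats all market compositions at
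once and allows atoms, ties and correlated types. Section~\ref{sec:original}
shows that the mechanism of~\cite{CLMTZ26} is the case in which the fees vanish,
so the guarantees for that particular mechanism follow too.

\subsection{Related Work}

\paragraph{Autobidding and Auction Design}
The value-maximizer model is due to Aggarwal, Badanidiyuru and
Mehta~\cite{ABM19}; see~\cite{Survey24} for a survey. The idea of rescaling a
truthful payment against a binding RoS constraint comes from Balseiro, Deng, Mao,
Mirrokni and Zuo~\cite{BDMMZ21}, and~\cite{CLMTZ26} carries it to two-sided
markets. Our Lemma~\ref{lem:ic} is a variant of their argument. The pair deletion
in our Lemma~\ref{lem:bb} is also the step behind \cite[Lemma~5.4]{CLMTZ26}. Our
contribution is to separate the multiplier from the binding condition and to
handle both sides by one calculation. We know of no other proof of the theorem.

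\paragraph{Two-Sided Markets}
The charges we start from are those of Vickrey, Clarke and
Groves~\cite{Vic61,Cla71,Gro73}. It is classical to shift them by constants
computed from the prior, and to test budget balance by comparing total surplus
with the agents' marginal contributions~\cite{dAGV79,MM94,KP98,Wil99}. For
utility maximizers in bilateral trade, the best mechanism guarantees exactly half
of the first-best gains from trade in the worst case~\cite{LQRW26};
see~\cite{BCWWX26} for multidimensional markets. Garratt and Pycia~\cite{GP15}
obtain efficient bilateral trade from a different departure from quasi-linearity.

\section{Preliminaries}

We use the Bayesian model of \cite[Section~5]{CLMTZ26}. Buyer $i$ has a private
value $v_i\ge0$, and seller $j$ has a private cost $c_j\ge0$. There are finitely
many agents. Their types come from a known prior, with finite means so that the
expectations below exist. A nonempty family $\mathcal F$ of buyer--seller
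matchings lists the feasible sets of trades. It is downward closed: deleting a
pair from a feasible set leaves a feasible set. It is public which agents are
value maximizers and what their targets are. We divide each such agent's type by
her target, so that all targets equal one.

\paragraph{Signed Notation.}
Put $t_k=v_k$ for a buyer and $t_k=-c_k$ for a seller, and sign bids in the same
way. At a bid profile $b$, let $x_k(b)\in\{0,1\}$ indicate whether $k$ trades.
Let $p_k(b)$ be her net payment to the broker, which is negative if she receives
money. On either side of the market, her \emph{surplus} is $t_kx_k-p_k$.

\paragraph{Efficiency Measures.}
The \emph{liquid gains from trade} (LGFT) of $A\in\mathcal F$ are
$w(A,t)=\sum_{(i,j)\in A}(t_i+t_j)$. \emph{Liquid welfare} is
$w(A,t)+\sum_jc_j$, so the two measures have the same maximizers. Write
\[
G(t)=\max_{A\in\mathcal F}w(A,t),\qquad
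G_{-k}(t)=\max_{A\in\mathcal F:\ k\text{ does not trade in }A}w(A,t).
\]
Then $G_{-k}(t)\le G(t)$, and $G_{-k}(t)$ does not depend on $t_k$.

\paragraph{Utility Maximizers.}
These agents maximize surplus. A mechanism is \emph{dominant-strategy incentive
compatible} (DSIC) for them if the truth is optimal whatever the others bid. It
is \emph{ex-post individually rational} (IR) if the truth always yields
nonnegative surplus. These properties imply Bayesian incentive compatibility
(BIC) and interim IR.

\paragraph{Value Maximizers.}
A strategy is any randomized map from the agent's type to a bid. It is
\emph{feasible} if, when the others bid truthfully,
\begin{equation}
\E[t_kx_k-p_k]\ge0, \tag{RoS/RoC}
\end{equation}
where the expectation is over all types and the strategy's randomness. Among
feasible strategies, a buyer maximizes her expected value $\E[t_kx_k]$, and a
seller maximizes her expected traded cost $-\E[t_kx_k]$. A mechanism is
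\emph{vBIC} if the truth is feasible and optimal. As in~\cite{CLMTZ26}, IR for a
value maximizer is ex ante: it says that the truth satisfies (RoS/RoC).

\paragraph{Budget Balance.}
The broker's profit is $\sum_kp_k$. A mechanism is \emph{ex-ante weakly budget
balanced} (WBB) if $\E[\sum_kp_k(t)]\ge0$.

\section{First-Best Trade in Bayesian Matching Markets}

\subsection{The Mechanism}\label{sec:mech}

Give each value-maximizing buyer any \emph{slope} $\lambda_k>1$, and each
value-maximizing seller any slope $\lambda_k\in[0,1)$. The reader may take $2$
for buyers and $0$ for sellers throughout.

\begin{mechanism}\label{mech}
At the bid profile $b$:
\begin{enumerate}
\item Trade a set $A^*(b)\in\mathcal F$ that maximizes $w(\cdot,b)$, breaking
ties by any fixed rule.
\item A utility maximizer $k$ pays her VCG charge
$h_k(b)=G_{-k}(b)-\sum_{\ell\ne k}b_\ell x_\ell(b)$.
\item A value maximizer $k$ pays $\lambda_kh_k(b)+\phi_k$, with $h_k$ defined in
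the same way. The fee is the constant
$\phi_k=\E[t_kx_k(t)-\lambda_kh_k(t)]$.
\end{enumerate}
\end{mechanism}

Whatever $k$ bids, $|h_k(b)|\le\sum_{\ell\ne k}|b_\ell|$, so all expectations
below are finite. By the choice of $\phi_k$, \emph{a value maximizer's expected
surplus under truthful bidding is zero}.

We first check incentives. For any profile $t$ and any $b$ that differs from $t$
at most in coordinate $k$, the definition of $h_k$ gives
\begin{equation}\label{eq:vcg}
t_kx_k(b)-h_k(b)\;=\;w(A^*(b),t)-G_{-k}(t)\;\le\;G(t)-G_{-k}(t),
\end{equation}
with equality when $b=t$.

\begin{lemma}\label{lem:ic}
Mechanism~\ref{mech} is DSIC and ex-post IR for utility maximizers, and vBIC and
ex-ante IR for value maximizers.
\end{lemma}

\begin{proof}
The first claim is \eqref{eq:vcg} together with $G\ge G_{-k}$. For a value
maximizer $k$, the truth has expected surplus zero and is therefore feasible.
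Suppose that switching to another feasible strategy changes $\E[t_kx_k]$ by
$\Delta$ and $\E[h_k]$ by $H$. Her expected surplus becomes $\Delta-\lambda_kH$,
which must be nonnegative. Averaging \eqref{eq:vcg} gives $H\ge\Delta$. Hence
\[
\Delta\;\ge\;\lambda_kH\;\ge\;\lambda_k\Delta .
\]
For a buyer, $\lambda_k>1$ forces $\Delta\le0$. For a seller, $\lambda_k<1$
forces $-\Delta\le0$. In neither case does her objective increase.
\end{proof}

Next we check the budget. Let $U$ be the set of utility maximizers.

\begin{lemma}\label{lem:bb}
The expected profit of Mechanism~\ref{mech} is
$\E\bigl[G-\sum_{k\in U}(G-G_{-k})\bigr]$. It is nonnegative if no pair in a
feasible set has both members in $U$.
\end{lemma}

\begin{proof}
Profit is $G$ minus the agents' total surplus. A value maximizer's surplus has
mean zero, and a utility maximizer's is $G-G_{-k}$ by \eqref{eq:vcg}. This proves
the formula.

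Fix $t$. If $k$ does not trade, then $G-G_{-k}=0$. If $k$ belongs to the pair
$(i,j)\in A^*(t)$, then deleting that pair leaves a feasible set without $k$, so
\[
0\;\le\;G-G_{-k}\;\le\;t_i+t_j .
\]
Thus every traded pair has nonnegative gain, and this gain covers the term of the
at most one utility maximizer in the pair. Summing over the pairs gives
$\sum_{k\in U}(G-G_{-k})\le G$.
\end{proof}

The main theorem follows.

\begin{theorem}\label{thm:main}
Suppose that every pair in every feasible set contains a value maximizer. Then
Mechanism~\ref{mech} attains the optimal LGFT and liquid welfare ex post. It is
DSIC and ex-post IR for utility maximizers, vBIC and ex-ante IR for value
maximizers, and ex-ante WBB. If all agents are value maximizers, the broker's
expected profit is $\E[G]$.
\end{theorem}

\begin{proof}
Step~1 of the mechanism gives efficiency. The rest is Lemmas~\ref{lem:ic}
and~\ref{lem:bb}, with $U=\emptyset$ for the last claim.
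\end{proof}

\begin{remark}
Take one buyer and one seller whose value and cost are independent and uniform on
$[0,1]$, and use the slopes $2$ and $0$. A value-maximizing buyer has fee zero and
pays twice the seller's cost when they trade, which is $1/3$ on average. A
utility-maximizing seller receives the buyer's value when they trade, also $1/3$
on average. A value-maximizing seller instead receives a flat $1/6$, and the
broker keeps $1/6=\E[G]$.
\end{remark}

\subsection{Recovering the Scaled-Threshold Mechanism}\label{sec:original}

A fee can have either sign, and it applies even if the agent does not trade. The
model allows this, but one may prefer a mechanism without fees, such as that
of~\cite{CLMTZ26}. This subsection is not needed for Theorem~\ref{thm:main}. It
shows that the theorem covers their mechanism as well.

That mechanism trades $A^*(b)$ and gives utility maximizers their threshold
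payments. A value-maximizing buyer pays $(1+\zeta_i)/\zeta_i$ times her threshold
payment, and a value-maximizing seller receives $\theta_j/(1+\theta_j)$ times
hers. The constants $\zeta_i,\theta_j>0$ are required to make (RoS/RoC) an
equality under truthful bidding.

\begin{corollary}
Whenever these constants exist, the scaled-threshold mechanism is an instance of
Mechanism~\ref{mech} with all fees zero. In particular, Theorem~\ref{thm:main}
applies to it.
\end{corollary}

\begin{proof}
We recall why $h_k$ is the signed threshold payment. If $k$ does not trade, then
$\sum_{\ell\ne k}b_\ell x_\ell(b)=G(b)=G_{-k}(b)$, so $h_k(b)=0$. Suppose she
trades, and change her bid to $r$. All sets in which she trades shift equally in
weight, so the best of them now exceeds $G_{-k}(b)$ by $r-h_k(b)$. She therefore
trades if $r>h_k(b)$ and does not if $r<h_k(b)$. This critical bid has the correct
sign. For a seller, $h_k(b)\le b_k\le0$. For a buyer matched to $j$, deleting her
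pair gives $h_k(b)\ge-b_j\ge0$.

A value maximizer's net payment is thus $\lambda_kh_k$, with
$\lambda_i=(1+\zeta_i)/\zeta_i>1$ for buyers and
$\lambda_j=\theta_j/(1+\theta_j)\in(0,1)$ for sellers. Equality in (RoS/RoC) says
exactly that $\phi_k=0$.
\end{proof}

\end{document}
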